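\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\X}{\mathcal X}
\newcommand{\sigS}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Uniform Approximation of Vapnik-Chervonenkis Classes\\ of Higher Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams and Nobel proved that a VC class admits a finite partition with respect to
which all of its sets have small boundary. We extend their theorem to every arity.
A family of measurable sets in a product of $k$ probability spaces either has
infinite VC$_k$ dimension, or admits for each $\epsilon>0$ one finite partition $\pi$
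such that every set has boundary of measure at most $\epsilon$ once $\pi$ is refined
by finitely many sets depending on fewer than $k$ coordinates. For $k\ge2$ and Borel
families we also find the exact condition: approximation holds under every product
measure if and only if there is no product of Cantor sets on which the family cuts
out all open sets or all closed sets. Consequences include a uniform Lusin theorem,
and regularity lemmas with an arbitrary error function for bounded VC$_k$ dimension.
\end{abstract}

\section{Introduction}

Fix $k\ge1$ and let $(\X,\sigS,\mu)$ be the product of probability spaces
$(\X_i,\sigS_i,\mu_i)$, $1\le i\le k$. A family $\C\subseteq\sigS$ shatters a finite
set $D$ if each subset of $D$ equals $C\cap D$ for some $C\in\C$. A {\em $d$-box} is a
product $D_1\times\cdots\times D_k$ with $D_i\subseteq\X_i$ and $|D_i|=d$. The
{\em VC$_k$ dimension} $\dim_k(\C)$ is the supremum of those $d$ for which $\C$ shatters
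some $d$-box. This notion originates in work of Shelah and was made explicit in
\cite{CPT}. For $k=1$ it is the Vapnik-Chervonenkis (VC) dimension. For $k\ge2$ it is
finite for much larger families. For instance, the sets $\{(x,y):f(x)<g(y)\}$, with $f$
and $g$ arbitrary measurable functions, include all measurable rectangles, yet they
shatter no $2$-box.

Say that $C$ {\em splits} $A$ if both $A\cap C$ and $A\setminus C$ have positive measure.
For a finite measurable partition $\pi$, the boundary $\partial(C:\pi)$ is the union of
the cells that $C$ splits. It shrinks when $\pi$ is refined. Adams and Nobel \cite{AN}
showed that if $\C$ has finite VC dimension, then
$\sup_{C\in\C}\mu(\partial(C:\pi))$ can be made arbitrarily small.

A {\em cylinder} is a measurable subset of $\X$ that does not depend on at least one of
the $k$ coordinates. A {\em cylinder partition} is the partition generated by finitely
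many cylinders, and $\pi\vee\rho$ denotes the common refinement of $\pi$ and $\rho$.
We call $\C$ {\em finitely approximable modulo cylinders} if for every $\epsilon>0$
there is a finite measurable partition $\pi$ with the following property: each $C\in\C$
has a cylinder partition $\rho$ such that
\[
\mu(\partial(C:\pi\vee\rho))\le\epsilon .
\]
Thus $\pi$ is arbitrary but common to the whole family, while $\rho$ has lower arity and
may depend on the set. Our first result is as follows.

\begin{thm}\label{Main}
Let $k\ge1$ and let $\C$ be any family of measurable sets in a product of $k$
probability spaces. Then either (i) $\C$ is finitely approximable modulo cylinders, or
(ii) $\C$ has infinite VC$_k$ dimension.
\end{thm}

When $k=1$ the only cylinders are $\emptyset$ and $\X$, and Theorem \ref{Main} is the
theorem of Adams and Nobel. When $k\ge2$ the partition $\rho$ cannot be dropped, and its
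size cannot even be bounded independently of $C$ (Remark 1 at the end of the paper).
No separability or joint measurability of $\C$ is assumed.

The two alternatives can occur together: the finite unions of rectangles in $[0,1]^2$
satisfy both. One would therefore like to know the exact obstruction to approximation.
In arity one it was found by van Handel \cite{vH}. A separable family on a standard space
has finite bracketing numbers under every probability measure if and only if it contains
no Boolean $\sigma$-independent sequence, that is, no sequence in which every infinite
pattern of memberships is realized by a point. Our second result identifies the
obstruction in all remaining arities. If the $\X_i$ are Polish, we call
$\C=\{C_t:t\in T\}$ a {\em Borel family} when $T$ is Polish and $\{(t,x):x\in C_t\}$ is
Borel in $T\times\X$.

\begin{thm}\label{Exact}
Let $k\ge2$ and let $\C$ be a Borel family in a product of $k$ Polish spaces. Then
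exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\C$ is finitely approximable modulo cylinders under every product of Borel
probability measures.
\item[(ii)] There are Cantor sets $K_i\subseteq\X_i$, with product $K$, such that
$\{C\cap K:C\in\C\}$ contains every open subset of $K$, or contains every closed subset
of $K$.
\end{enumerate}
\end{thm}

The closest earlier result in higher arity is the packing lemma of Chernikov and Towsner
\cite{CT,CT25}. It approximates each member of a family of finite VC$_k$ dimension
{\em in measure}, using boundedly many fixed members of the family together with sets of
lower arity. They deduce a regularity lemma in which most cells have density within a
fixed $\epsilon$ of $0$ or $1$; see also \cite{TW,GSW} for $k=2$. Theorem \ref{Main}
stands to their lemma as the Adams--Nobel theorem stands to the finiteness of covering
numbers: outside the boundary, the densities are exactly $0$ or $1$. Exactly homogeneous
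cells, with uniform bounds, were obtained by Chernikov and Westhead \cite{CW} and by Tong
\cite{Tong} for relations definable in strongly $k$-distal NIP structures. That
hypothesis is more restrictive than finite VC$_k$ dimension, and Remark 1 shows that
uniform bounds are impossible in our setting.

The proof of Theorem \ref{Main} borrows from \cite{AN} the idea of taking a weak limit of
boundaries, and from \cite{vH} the device of taking it along the net of all partitions.
In arity one the points of a shattered set can then be chosen independently of each other.
The points of a box cannot, because they share coordinates. We work instead with a set of
boxes of positive measure, and alter the status of one point of the box at a time. This is
possible because the remaining points constrain it only through cylinders. In the proof of
Theorem \ref{Exact} the same operation is carried out along a tree.

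\subsection{Overview}

Section \ref{Brack} contains the consequences for bracketing. Section \ref{Finite} derives
regularity lemmas for finite spaces, with bounds that do not depend on the measures.
The theorems are proved in Section \ref{Proofs}, which ends with two examples showing
that natural strengthenings are false.

\section{Bracketing Modulo Cylinders}\label{Brack}

\subsection{Families of Sets}

For $k\ge2$, the common partition can be reduced to a single exceptional set.

\begin{prop}\label{Lusin}
Let $k\ge2$. The following are equivalent for $\C\subseteq\sigS$.
\begin{enumerate}
\item[(a)] $\C$ is finitely approximable modulo cylinders.
\item[(b)] There is a countable field $\A\subseteq\sigS$ such that for all $C\in\C$ and
$\gamma>0$ we have $\mu(\partial(C:\pi\vee\rho))\le\gamma$ for some finite partition
$\pi\subseteq\A$ and some cylinder partition $\rho$.
\item[(c)] For every $\epsilon>0$ there is a set $Z$ with $\mu(Z)\le\epsilon$ such that,
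for all $C\in\C$ and $\gamma>0$, the field generated by the cylinders contains sets
$L\subseteq U$ with
\[
L\subseteq C\subseteq U\ \text{ a.e.\ on } Z^c
\qquad\text{and}\qquad \mu((U\setminus L)\setminus Z)\le\gamma .
\]
\end{enumerate}
In particular, (c) holds whenever $\dim_k(\C)<\infty$.
\end{prop}

\begin{proof}
If (a) holds, the partitions for $\epsilon=1,1/2,1/3,\ldots$ generate a field as in (b).

Assume (b) and write $\A=\{A_1,A_2,\ldots\}$. Choose finite unions of measurable
rectangles $B_j$ with $\mu(A_j\triangle B_j)\le\epsilon2^{-j}$, and put
$Z=\bigcup_j(A_j\triangle B_j)$. Given $C$ and $\gamma$, take $\pi$ and $\rho$ from (b).
As $k\ge2$, rectangles are intersections of cylinders. Hence some cylinder partition
$\rho'$ refines $\rho$ and has $B_j$ as a union of cells whenever $A_j\in\pi$. For each
$R\in\rho'$, the set $R\setminus Z$ lies within one cell of $\pi\vee\rho$. Let $U$ be the
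union of those $R$ for which $(R\setminus Z)\cap C$ is not null, and let $L$ be the union
of those among them for which $C$ does not split $R\setminus Z$. Then
$L\subseteq C\subseteq U$ a.e.\ on $Z^c$, and
$(U\setminus L)\setminus Z\subseteq\partial(C:\pi\vee\rho)$. This proves (c).

If (c) holds, take $\pi=\{Z,Z^c\}$ and a cylinder partition $\rho$ in which $L$ and $U$
are unions of cells. The boundary lies in $Z\cup(U\setminus L)$, which gives (a).
The last assertion follows from Theorem \ref{Main}.
\end{proof}

Property (c) is a Lusin theorem in which one exceptional set serves the entire family.
Countable families always satisfy (b), so its content here concerns uncountable ones.
Theorem \ref{Exact} shows that it can fail for the family of open sets.

\subsection{Families of Functions}

\begin{cor}
Let $\F$ be a family of measurable functions $\X\to[0,1]$ such that
$\{\{f\le\alpha\}:f\in\F\}$ has finite VC$_k$ dimension for each $\alpha$. For every
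$\epsilon>0$ there is a finite partition $\pi$ such that each $f\in\F$ lies a.e.\ between
two functions $g\le h$ with $\int(h-g)\,d\mu\le\epsilon$, both constant on the cells of
$\pi\vee\rho$ for some cylinder partition $\rho$.
\end{cor}

\begin{proof}
Fix an integer $J\ge2/\epsilon$. Apply Theorem \ref{Main}, with tolerance $\epsilon/(2J)$,
at each level $\alpha=j/J$, $0\le j<J$, and take common refinements. Outside the $J$
boundaries, the essential oscillation of $f$ on a cell is at most $1/J$. Let $g$ and $h$
be the essential infimum and supremum of $f$ on each cell of positive measure, and zero
on the other cells.
\end{proof}

\subsection{A Single Relation}

For $E\subseteq\X_1\times\cdots\times\X_{k+1}$, let $\dim_k(E)$ be the VC$_k$ dimension of
the family of sections $E_z\subseteq\X_1\times\cdots\times\X_k$, $z\in\X_{k+1}$. When the
index $z$ also carries a measure, cylinders alone suffice.

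\begin{prop}\label{Relation}
Let $E$ be a measurable set in a product of $k+1$ probability spaces, with
$\dim_k(E)<\infty$. For every $\epsilon>0$ there is a cylinder partition $\rho$ of this
product with $\mu(\partial(E:\rho))\le\epsilon$.
\end{prop}

The proof is in Section \ref{PfRel}. For $k=1$ the conclusion is that $E$ can be bracketed
a.e.\ by finite unions of rectangles, a property akin to the virtual continuity studied
in \cite{VZP}. Remark 2 shows that the arity of the cylinders cannot in general be
lowered, even under a much stronger hypothesis on $E$.

\section{Regularity Lemmas for Finite Spaces}\label{Finite}

The size of the partition in the Adams--Nobel theorem admits no bound in terms of
$\epsilon$ and the dimension \cite{vH}. A bound does exist if exact homogeneity is relaxed
by an arbitrarily small function of the complexity. Let $\partial_\delta(C:\pi)$ be the
union of the cells $A$ with $\min\{\mu(A\cap C),\mu(A\setminus C)\}>\delta\mu(A)$.

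\begin{cor}\label{Reg}
For all $k,d\ge1$, $\epsilon>0$ and every function $\delta:\N\to(0,1)$ there is an integer
$M$ with the following properties.
\begin{enumerate}
\item[(a)] Every family $\C$ with $\dim_k(\C)\le d$ in a product of $k$ finite probability
spaces has a partition $\pi$ such that, for each $C\in\C$, there are an integer $m$ with
$|\pi|\le m\le M$ and a partition $\rho$ generated by at most $m$ cylinders for which
$\mu(\partial_{\delta(m)}(C:\pi\vee\rho))\le\epsilon$.
\item[(b)] For every set $E$ with $\dim_k(E)\le d$ in a product of $k+1$ finite probability
spaces, there are an integer $m\le M$ and a partition $\rho$ generated by at most $m$
cylinders for which $\mu(\partial_{\delta(m)}(E:\rho))\le\epsilon$.
\end{enumerate}
\end{cor}

Constant functions $\delta$ correspond to the packing and regularity lemmas of \cite{CT}.
Those results also describe the partitions in terms of sections of the given sets, which
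we do not attempt. Our argument gives no explicit value of $M$.

The proof uses Theorem \ref{Main} in a slightly wider setting. For a disjoint union
$V=V_1\cup\cdots\cup V_k$ of finite sets, put $\X^V=\prod_i\X_i^{V_i}$. In a {\em graded
probability space}, each $\X^V$ carries a $\sigma$-field and a probability measure $\mu^V$
subject to three requirements. They are preserved by relabelling within each $V_i$.
Products of measurable sets are measurable. Finally, sections of measurable sets are
measurable and Fubini's theorem holds. Ordinary products are examples, and so are
ultraproducts of finite probability spaces with their Loeb measures; see \cite{Keisler} and
\cite[Section 2.2]{CT}. Our proofs of Theorem \ref{Main} and Proposition \ref{Relation}
use only these requirements, so both results hold in graded spaces.

\begin{proof}[Proof of Corollary \ref{Reg}]
Suppose that for each $M$ there is a counterexample $\C_M$ to (a). Form the ultraproduct of
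the underlying spaces along a nonprincipal ultrafilter, and let $\C$ consist of all
ultraproducts of sequences $C_M\in\C_M$. By \L o\'s's theorem $\dim_k(\C)\le d$. Let $\pi$
be given by Theorem \ref{Main} with tolerance $\epsilon/2$. Every Loeb measurable set agrees
a.e.\ with an internal set, and every cylinder with an internal cylinder. Such changes do
not affect the measure of a boundary. We may thus take $\pi$ to be the ultraproduct of
partitions $\pi_M$ with $|\pi_M|\le|\pi|$.

For each $M$ choose $C_M\in\C_M$ witnessing the failure of $\pi_M$, and let $C$ be the
ultraproduct of these sets. There are $m\ge|\pi|$ and a partition $\rho$ generated by at
most $m$ internal cylinders with $\mu(\partial(C:\pi\vee\rho))\le\epsilon/2$. Let $\rho_M$
be generated by the $M$th components of these cylinders. Each of the finitely many cells of
$\pi\vee\rho$ is null, or lies in the boundary, or has positive measure and $C$-density $0$
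or $1$. For ultrafilter-almost all $M$, the components of the cells of the first two kinds
have total measure less than $\epsilon$, and those of the third kind have $C_M$-density
within $\delta(m)$ of $0$ or $1$. Taking such an $M\ge m$ contradicts the choice of $C_M$.
Part (b) follows in the same way from Proposition \ref{Relation}, with $\pi$ omitted.
\end{proof}

\section{Proofs of the Main Theorems}\label{Proofs}

\subsection{Hulls and Systems}

A {\em block} is a finite intersection of cylinders. Recall that any collection of
measurable sets has an essential union: a countable subcollection whose union contains
every member a.e. For a field $\A\subseteq\sigS$ and $C\in\sigS$, define the {\em hull}
$[C]_\A$ to be the complement of the essential union of
\[
\{A\cap R:\ A\in\A,\ R\text{ a block},\ \mu(A\cap R\cap C)=0\},
\]
and put $G_\A(C)=[C]_\A\cap[C^c]_\A$. We need three properties.
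\begin{enumerate}
\item[(H1)] If $A\in\A$, $R$ is a block and $\mu(A\cap R\cap[C]_\A)>0$, then
$\mu(A\cap R\cap C)>0$.
\item[(H2)] If $\A\subseteq\A'$, then $C\subseteq[C]_{\A'}\subseteq[C]_\A$ a.e.
\item[(H3)] For each $\gamma>0$ there are a finite partition $\pi\subseteq\A$ and a cylinder
partition $\rho$ with $\mu(\partial(C:\pi\vee\rho))\le\mu(G_\A(C))+\gamma$.
\end{enumerate}
The first two follow from the definition. For (H3), the complement of $G_\A(C)$ is a
countable union of sets $A_j\cap R_j$ that $C$ does not split. Finitely many of them cover
it up to measure $\gamma$. Let $\pi$ be generated by these $A_j$, and $\rho$ by the
cylinders defining these $R_j$.

Let $V=V_1\cup\cdots\cup V_k$ be a disjoint union of nonempty finite sets of
{\em vertices}. An {\em edge} is an element $e=(v_1,\ldots,v_k)$ of
$V_1\times\cdots\times V_k$. For $x\in\X^V$ write $x_e=(x_{v_1},\ldots,x_{v_k})\in\X$.
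A {\em system} $P$ assigns a set $P_e\in\sigS$ to each edge. Its solution set is
\[
\Sigma(P)=\{x\in\X^V: x_e\in P_e\text{ for every edge }e\},
\]
and $P$ is {\em positive} if $\mu^V(\Sigma(P))>0$. To {\em copy} a vertex $v\in V_i$ is to
add a new vertex $v'$ to $V_i$, giving each edge through $v'$ the same set as the
corresponding edge through $v$. The first lemma is a standard observation.

\begin{lem}\label{Copy}
Copying a vertex preserves positivity. In particular, if $\mu(Q)>0$, then the constant
system $P_e=Q$ is positive for every $V$.
\end{lem}

\begin{proof}
Let $s(y)$ be the measure of the section of $\Sigma(P)$ obtained by fixing values $y$ at
all vertices other than $v$. The old and new solution sets have measures $\int s$ and
$\int s^2$. A constant system arises from a single edge by repeated copying.
\end{proof}

\begin{lem}\label{Switch}
Let $P$ be positive, and suppose that $P_f\subseteq A\cap[C]_\A$ a.e.\ for some edge $f$
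and some $A\in\A$. Then the system obtained by replacing $P_f$ with $A\cap C$ is positive.
\end{lem}

\begin{proof}
Fix values $y$ at the vertices outside $f$. An edge $e\ne f$ omits some vertex of $f$, so
the condition $x_e\in P_e$ confines $x_f$ to a cylinder (possibly $\emptyset$ or $\X$).
Together, the edges $e\neq f$ confine $x_f$ to a block $R_y$. By Fubini's theorem,
$\mu(R_y\cap P_f)>0$ for a set of $y$ of positive measure. For each such $y$, (H1) gives
$\mu(R_y\cap A\cap C)>0$. Integrate over $y$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Assume that (i) fails. By (H3) there is $\eta>0$ such that every finite measurable
partition $\pi$ has a set $C_\pi\in\C$ for which
\[
G_\pi:=G_{\sigma(\pi)}(C_\pi)\quad\text{satisfies}\quad\mu(G_\pi)\ge\eta .
\]
Direct the partitions by refinement, and let $h$ be a weak cluster point in $L_2(\mu)$ of
the net of indicators $I_{G_\pi}$. Then $0\le h\le1$ a.e.\ and $\int h\,d\mu\ge\eta$, so
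$Q=\{h\ge\eta/2\}$ has positive measure. Fix $n\geq1$, take $|V_i|=n$ for all $i$, and let
$N=n^k$ be the number of edges.

\head{One step.}
Let $P$ be a positive system with $P_e\subseteq Q$ for all $e$. We claim that there are
$C\in\C$ and a set $D$ of more than $\eta N/4$ edges such that, for {\em every}
$S\subseteq D$, the following system is positive:
\begin{equation}\label{step}
P_e\cap C\ \ (e\in S),\qquad P_e\setminus C\ \ (e\in D\setminus S),\qquad
P_e\ \ (e\notin D).
\end{equation}

Put $\theta=\mu^V(\Sigma(P))$. For $z\in\X$ let $g_e(z)$ be the measure of the section of
$\Sigma(P)$ at $x_e=z$, and let $g=\sum_eg_e$. The bounded function $g$ vanishes outside
$Q$ and has integral $N\theta$. Hence $\int hg\,d\mu\ge\eta N\theta/2$. As $h$ is a cluster
point, there is a partition $\pi$ with all $P_e\in\sigma(\pi)$ such that
\[
\int_{\Sigma(P)}|\{e:x_e\in G_\pi\}|\,d\mu^V(x)=\int_{G_\pi}g\,d\mu>\frac{\eta N\theta}{4}.
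\]
So there is a set $D$ of more than $\eta N/4$ edges such that the system remains positive
when $P_e$ is replaced by $P_e\cap G_\pi$ for all $e\in D$. Let $C=C_\pi$. The set $G_\pi$
lies in the $\sigma(\pi)$-hulls of both $C$ and $C^c$. We may therefore apply
Lemma \ref{Switch} to the edges $f\in D$ one after another, with $A=P_f$, using $C$ for
$f\in S$ and $C^c$ for $f\notin S$. The result is (\ref{step}).

\head{Iteration.}
Start from the constant system $Q$, which is positive by Lemma \ref{Copy}, and apply the
claim repeatedly. Each step first produces $C$ and $D$. We then select a set $S\subseteq D$
that has not been selected at an earlier step with the same $D$, and pass to the system
(\ref{step}). There are finitely many pairs $(D,S)$, so eventually all subsets of some $D$
have been selected. We stop at that moment.

The sets $P_e$ decrease throughout. Thus, if $x$ is a solution of the final system, then
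for every $S\subseteq D$ some $C\in\C$ satisfies $\{e\in D:x_e\in C\}=S$. In other words,
the points $x_e$, $e\in D$, are distinct and are shattered by $\C$.

\head{Extraction of a box.}
A theorem of Erd\H os \cite{Erdos} states that, for fixed $k$, $d$ and $c>0$ and all large
$n$, every subset of $\{1,\ldots,n\}^k$ with at least $cn^k$ elements contains a $d$-box.
Given $d$, choose $n$ accordingly for $c=\eta/4$. Then $D$ contains a $d$-box of edges, and
the corresponding points $x_e$ form a $d$-box in $\X$ that is shattered by $\C$. Hence
$\dim_k(\C)=\infty$. \qed

\subsection{Proof of Proposition \ref{Relation}}\label{PfRel}

Work in arity $k+1$, with $\A$ the trivial field. If the conclusion fails, then
$G=G_\A(E)$ has positive measure by (H3). Given $d$, let $|V_1|=\cdots=|V_k|=d$, and let
$V_{k+1}$ be the set of all subsets of $V_1\times\cdots\times V_k$. The constant system $G$
is positive. By Lemma \ref{Switch} we may replace, one edge at a time, the set at $(e,S)$
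by $E$ if $e\in S$ and by $E^c$ otherwise. Any solution of the resulting system gives a
$d$-box shattered by sections of $E$. As $d$ was arbitrary, $\dim_k(E)=\infty$. \qed

\subsection{Proof of Theorem \ref{Exact}}

Let $\Omega=(\{0,1\}^\N)^k$. A {\em cube of level $n$} is a subset of $\Omega$ obtained by
fixing the first $n$ digits of every coordinate.

\head{Alternative (ii) excludes (i).}
Identify $K$ with $\Omega$ and put the fair coin measure on each factor. A set and its
complement have the same boundary, so we may assume that every open subset of $\Omega$ is
the trace of a member of $\C$. Fix a finite partition $\pi$ of $\Omega$. We construct an
open set whose boundary is large for every $\rho$.

For bounded measurable $u:\Omega\to\mathbb R$, the box norm is defined by
\[
\|u\|^{2^k}=\iint\prod_{w\in\{0,1\}^k}u(x_1^{w_1},\ldots,x_k^{w_k})\,d\mu(x^0)\,d\mu(x^1).
\]
Applying the Cauchy--Schwarz inequality $k$ times gives the standard bound
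$|\int_Ru\,d\mu|\le\|u\|$ for every block $R$ (see \cite{Gowers}). Form a random set $O$ by
including each cube of level $\ell$ independently with probability $p$, and let
$u=(I_O-p)I_A$ with $A$ measurable. The product above has mean zero unless $x_i^0$ and
$x_i^1$ share their first $\ell$ digits for some $i$. Hence the expectation of
$\|u\|^{2^k}$ is at most $k2^{-\ell}$.

Put $p_n=2^{-n-3}$ for $n\ge1$. Taking $\ell$ large, we find a clopen set $O_n$ such that
\[
|\mu(O_n\cap A\cap R)-p_n\,\mu(A\cap R)|\le p_n/n
\]
for all $A\in\pi\cup\{\Omega\}$ and all blocks $R$. The open set $U=\bigcup_nO_n$ has
measure at most $\sum_n2p_n=1/4$. It meets every set $A\cap R$ of positive measure in
positive measure, as we see by taking $n$ large. Thus, for any cylinder partition $\rho$,
each cell of $\pi\vee\rho$ that is not split by $U$ lies a.e.\ in $U$. It follows that
$\mu(\partial(U:\pi\vee\rho))\ge3/4$, and (i) fails.

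\medskip

For the rest of the proof, assume that (i) fails for a product measure $\mu$. We establish
(ii). By Proposition \ref{Lusin} and (H3), for each countable field $\A$ of Borel sets there
is $t$ with $\mu(G_\A(C_t))>0$. By (H2),
\[
G_\A(C)=([C]_\A\setminus C)\cup([C^c]_\A\setminus C^c)\quad\text{a.e.}
\]
After replacing all the $C_t$ by their complements if necessary, we may assume that
\begin{equation}\label{start}
\text{for every countable field $\A$ there is $t\in T$ with }\
\mu([C_t]_\A\setminus C_t)>0 .
\end{equation}
Indeed, if one field violated (\ref{start}) for $\C$ and another for the complements, the
field they generate would make every $G_\A(C_t)$ null. We show that (\ref{start}) yields
all open sets as traces. Undoing the complementation, if one was made, yields all closed
sets.

\head{Labels.}
Let $Y^1=\{(t,x):x\in C_t\}$ and let $Y^0$ be its complement in $T\times\X$. Every Borel
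subset of a Polish space is a continuous injective image of a closed subset of $\N^\N$, and
continuous injective images of Borel sets are Borel \cite[13.7, 15.1]{Kechris}. Choose
closed sets $F_a\subseteq\N^\N$ and continuous bijections $\psi_a:F_a\to Y^a$, for $a=0,1$.

A {\em label} is a pair $\lambda=(a,s)$, where $a\in\{0,1\}$ is its {\em type} and $s$ is a
finite string of natural numbers. Let $Y_\lambda$ be the image under $\psi_a$ of the
elements of $F_a$ that begin with $s$. This set is Borel, and
$Y_{(a,s)}=\bigcup_jY_{(a,sj)}$. Writing $(Y_\lambda)_t$ for the section at $t$, define
\[
B(\lambda,t,\A)=
\begin{cases}
(Y_\lambda)_t&\text{if $\lambda$ has type }1,\\
(Y_\lambda)_t\cap[C_t]_\A&\text{if $\lambda$ has type }0.
\end{cases}
\]
A {\em labelling} $\Lambda$ of a vertex set $V$ assigns a label to each edge. Let
$\Sigma(\Lambda,t,\A)$ be the solution set of the system $e\mapsto B(\Lambda(e),t,\A)$, and
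let $W(\Lambda,\A)\subseteq\X^V$ be the essential union of these sets over $t\in T$.

\head{Choice of a field.}
By (H2), $W(\Lambda,\A)$ decreases a.e.\ as $\A$ grows. Up to renaming vertices there are
only countably many labellings. For each of them, choose a sequence of countable fields
along which the measure of $W(\Lambda,\A)$ tends to its infimum over all countable fields.
Let $\A_0$ be the countable field generated by all of these. Then
\begin{equation}\label{stable}
W(\Lambda,\A)=W(\Lambda,\A_0)\ \text{ a.e., for all $\Lambda$ and all countable }
\A\supseteq\A_0 .
\end{equation}

\head{Feasible states.}
A {\em state} is a finite indexed family $(\Lambda_\tau)$ of labellings of one vertex set.
It is {\em feasible} if there are parameters $t_\tau\in T$ for which the system
\begin{equation}\label{feas}
P_e=\bigcap_\tau B(\Lambda_\tau(e),t_\tau,\A_0)
\end{equation}
is positive. Each of the following moves preserves feasibility.
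\begin{enumerate}
\item[(1)] Copy a vertex, the new edges inheriting their labels.
\item[(2)] Repeat one of the labellings under a new index.
\item[(3)] Replace a given label $\Lambda_\tau(f)=(a,s)$ by $(a,sj)$, for a suitable $j$.
\item[(4)] Replace a given label $\Lambda_\tau(f)$ of type $0$ by $(1,\emptyset)$.
\end{enumerate}
Move (1) is Lemma \ref{Copy}. For (2), repeat the parameter as well. Move (3) follows from
countable additivity.

For (4), let $P$ be the positive system (\ref{feas}), put
\[
A=\bigcap_{\sigma\ne\tau}B(\Lambda_\sigma(f),t_\sigma,\A_0),
\]
and let $\A$ be the field generated by $\A_0$ and $A$. The set $\Sigma(P)$ lies a.e.\ in
$W(\Lambda_\tau,\A_0)$, hence in $W(\Lambda_\tau,\A)$ by (\ref{stable}). So there is
$t\in T$ such that $\Sigma(\Lambda_\tau,t,\A)$ meets $\Sigma(P)$ in positive measure.
In particular, the system
\[
P'_e=B(\Lambda_\tau(e),t,\A)\cap\bigcap_{\sigma\ne\tau}B(\Lambda_\sigma(e),t_\sigma,\A_0)
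\]
is positive. Since $\Lambda_\tau(f)$ has type $0$, we have $P'_f\subseteq A\cap[C_t]_\A$.
Lemma \ref{Switch} lets us replace $P'_f$ by $A\cap C_t=A\cap B((1,\emptyset),t,\A_0)$.
At the other edges, $B(\lambda,t,\A)\subseteq B(\lambda,t,\A_0)$ a.e. The new state is
therefore feasible, with $t$ in place of $t_\tau$.

\head{Construction of the states.}
We build a feasible state at each stage $n\ge0$. Its vertex classes are copies of
$\{0,1\}^n$, so that its edges are the cubes of level $n$. Its indices are all sequences
\[
\tau=(U_0,\ldots,U_n),\qquad \emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U_n,
\]
in which $U_j$ is a union of cubes of level $j$. The label $\Lambda_\tau(e)$ will have type
$1$ exactly when $e\subseteq U_n$.

At stage $0$ there is one edge and one index, and we use the label $(0,\emptyset)$. This
state is feasible by (\ref{start}). To pass from stage $n$ to stage $n+1$, use (1) to
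replace each vertex by its two successors, and (2) to replace each index by all of its
extensions. Next apply (4) to every pair $(\tau,e)$ for which $e\subseteq U_{n+1}$ and
$e\not\subseteq U_n$. Finally apply (3) once to every pair $(\tau,e)$.

At each stage $n$, fix parameters $t_\tau$ witnessing feasibility and a solution $x^{(n)}$
of (\ref{feas}). Then
\begin{equation}\label{member}
(t_\tau,x^{(n)}_e)\in Y_{\Lambda_\tau(e)}\qquad
\text{for all indices $\tau$ and edges $e$ of stage $n$.}
\end{equation}

\head{Passage to the limit.}
Let $U\subseteq\Omega$ be open. Write $U=\bigcup_nU_n$, where each
$\tau_n=(U_0,\ldots,U_n)$ is an index of stage $n$. For $\omega\in\Omega$, let $e_n$ be the
cube of level $n$ containing $\omega$. From some stage on, the labels
$\Lambda_{\tau_n}(e_n)$ have the constant type $a=I_U(\omega)$, and their strings are longer
and longer initial segments of some $\alpha\in\N^\N$. By (\ref{member}), the point
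$(t_{\tau_n},x^{(n)}_{e_n})$ is the image under $\psi_a$ of an element of $F_a$ beginning
with the $n$th string. As $F_a$ is closed and $\psi_a$ is continuous,
\[
(t_{\tau_n},x^{(n)}_{e_n})\longrightarrow\psi_a(\alpha)\in Y^a .
\]
The first component of this sequence does not involve $\omega$; call its limit $t$. The
second component does not involve $U$, and its $i$th coordinate depends only on $\omega_i$;
call its limit $\varphi(\omega)=(\varphi_1(\omega_1),\ldots,\varphi_k(\omega_k))$. We have
shown that $\varphi^{-1}(C_t)=U$.

Open sets separate points, so $\varphi$ is injective. To see that it is continuous, take
$U=\emptyset$. The first $n$ terms of $\alpha$ then depend only on $e_n$, so $\alpha$ is a
continuous function of $\omega$, and $\varphi(\omega)$ is the second component of
$\psi_0(\alpha)$. Thus each $\varphi_i$ is a homeomorphism onto a Cantor set $K_i$, and
every open subset of $K_1\times\cdots\times K_k$ is the trace of a member of $\C$. \qed

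\head{Remark 1.}
The size of $\rho$ in Theorem \ref{Main} cannot be bounded uniformly over $\C$. Projective
planes are used for a related purpose in \cite{AHW,vH}. In $[0,1]^2$ with Lebesgue measure,
let $\C$ consist of all sets $\{(x,y):f(x)\in g(y)\}$, where $f$ and $g$ are measurable maps
to the points and to the lines of some finite projective plane. Two distinct points do not
lie on two distinct lines, so no member of $\C$ has the trace with rows $111,110,100$ on a
$3$-box. Hence $\dim_2(\C)\le2$.

Fix $\pi$ and $m$. Take a plane of large order $q$, with $n=q^2+q+1$ points and incidence
density $p=(q+1)/n$. Choose $\ell$ so that each cell of $\pi$ is within $p/\sqrt q$ in
measure of a union of squares of the grid of mesh $1/\ell$. Let $f$ and $g$ be uniformly
distributed on each interval of this grid, and let $C$ be the resulting set. The incidence
matrix has second singular value $\sqrt q$, and $\sqrt q/n\le p/\sqrt q$. Applying this in
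each square gives
\[
|\mu(C\cap A\cap R)-p\,\mu(A\cap R)|\le2p/\sqrt q
\]
for all $A\in\pi$ and all measurable rectangles $R$. So a cell of $\pi\vee\rho$ that is
a.e.\ disjoint from $C$ has measure at most $2/\sqrt q$, while the cells a.e.\ contained in
$C$ have total measure at most $p$. If $|\rho|\le m$, the boundary has measure at least
$1-p-2m|\pi|/\sqrt q$, which tends to $1$ as $q\to\infty$.

\head{Remark 2.}
A ternary relation whose sections form VC classes can be approximated in measure by
boundedly many rectangles $B_1\times B_2\times B_3$ \cite{CT}. The corresponding
strengthening of Proposition \ref{Relation} is false. (A different obstruction to
partitions into rectangles appears in \cite{CT24}.)

Give $\prod_{n\ge1}\Z_{q_n}$ the uniform measure, and call a set that fixes the first $n$
digits an $n$-cell. Let $M_n$ be the number of triples of $(n-1)$-cells, and choose
$q_n\ge2^{n+4}M_n$ recursively. Number these triples $r=1,\ldots,M_n$. For the $r$th triple
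$(a,b,c)$ and each $i\in\Z_{q_n}$, append the digits $i$, $i+r$, $i+2r$ to $a$, $b$, $c$
respectively. Let $L_n$ be the resulting set of triples of $n$-cells. Any two entries of a
member of $L_n$ determine $r$, and hence the third entry.

Call a point $(x,y,z)$ {\em marked at level $n$} if two of its coordinates lie in the
corresponding entries of a member of $L_n$. Such points have measure at most $3M_n/q_n$, so
the set $G$ of points that are never marked has measure greater than $3/4$. Let $E$ be the
union, over all $n$, of the products of those triples in $L_n$ whose points are not marked
at a level below $n$. Then $E\cap G=\emptyset$. If two coordinates are fixed, the section of
$E$ in the third is empty or is a single cell, because the fixed pair determines both the
level and the triple. Cells are nested or disjoint, so in each of the three directions the
sections form a class of VC dimension at most two.

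Now let $B=B_1\times B_2\times B_3$ meet $G$ in positive measure. By martingale convergence
there are a point of $G$ and a level $n$ such that $B_1,B_2,B_3$ each occupy more than $2/3$
of the respective $(n-1)$-cells $a,b,c$ of that point. For some $i$, all three entries of
the member of $L_n$ built from $(a,b,c)$ and $i$ then meet the respective sets $B_j$ in
positive measure. The product of these entries lies in $E$, since $a\times b\times c$
contains a point of $G$. Thus $E$ splits $B$. Consequently the boundary of $E$ has measure
greater than $3/4$ for every finite partition into rectangles.

\end{document}
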